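\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}
\title[The frame homotopy problem for designs]{Continuous rounding and the frame homotopy problem for designs of higher strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge 2$. We prove that for every $t$ there is a $t$-design $\z$ on the sphere $S^d$, with $O(t^d)$ points, such that any two $t$-designs of the same size can be deformed into each other through $t$-designs once $\z$ is appended to both. Nothing needs to be appended if the two designs have mesh norm at most $c_d/t$. This solves the stable form of the frame homotopy problem for every strength, with the optimal order in $t$. The same holds on compact homogeneous spaces and for families of designs, and it determines the stable homotopy type of the space of designs. The main tool is a version of the Beck--Fiala theorem with continuous parameters.

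For real and complex projective $2$-designs we remove all hypotheses except a polynomial lower bound on the number of points. The space of such designs is then connected, and the second frame potential has no spurious local minima.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

We fix a homogeneous space $M$ of dimension $d\geq 2$ of a compact connected Lie group $G$. It carries the metric induced by a bi-invariant metric on $G$, and the invariant probability measure $\sigma$. The reader may take $M=S^d$. An orthonormal basis of the Lie algebra of $G$ gives vector fields $D_1,\dots,D_b$ on $M$. On $S^d$ these are the fields $x_i\partial_j-x_j\partial_i$.

\begin{notation}[Spaces of designs]
Let $V$ be a finite dimensional $G$-invariant space of smooth real functions on $M$, containing the constants. We set
\[
\Des_N(V)=\Big\{\x\in M^N \;\Big|\; \frac1N\sum_{i=1}^N P(x_i)=\int P\,d\sigma\ \text{ for all }P\in V\Big\}.
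\]
Its elements are called \emph{designs}. They are ordered, and may have repeated points. Two designs are \emph{isotopic} if a path in $\Des_N(V)$ joins them.

For $t\ge1$, we say that $V$ has \emph{bandwidth at most $t$} if the eigenvalues of each $D_a$ on $V$ have modulus at most $t$. Examples are the span of the Laplace eigenfunctions with eigenvalue at most $t^2$, and the space $\mathcal P_t$ of polynomials of degree at most $t$ on $S^d$. The designs for $\mathcal P_t$ are the \emph{spherical $t$-designs}.
\end{notation}

\subsection{Background and main topological result}
A unit norm tight frame is a design for the quadratic forms on a projective space. The frame homotopy problem, posed by Larson and studied by Dykema and Strawn \cite{DS}, asked whether such frames form a connected space. Cahill, Mixon and Strawn \cite{CMS} solved it: the space of $N$ such vectors in $\mathbb C^n$ is connected for $N\ge n$, and in $\mathbb R^n$ for $N\geq n+2\ge4$. We consider the same problem for designs of arbitrary strength. Some restriction is necessary, as the next example shows.

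\begin{example}[Key example]\label{eg:key}
The only spherical $5$-designs with $12$ points on $S^2$ are the regular icosahedra. Hence $\Des_{12}(\mathcal P_5)$ is a disjoint union of $12!/60$ copies of $SO(3)$.
\end{example}

\subsubsection{Brief History}
Most work on $\Des_N(V)$ asks whether it is empty. Seymour and Zaslavsky \cite{SZ} proved that it is non-empty for large $N$. Bondarenko, Radchenko and Viazovska \cite{BRV} reached the optimal range $N\ge C_dt^d$ on spheres, and Gariboldi and Gigante \cite{GG} extended this to closed manifolds. Kamio \cite{Kamio} showed that large designs with distinct points are never rigid, as Bannai had conjectured. Caine, Needham and Shonkwiler \cite{CNS} proved vanishing theorems for the homotopy groups of spaces of tight frames.

On the real line, the design equations prescribe the first $t$ power sums. Their increasing solutions form an empty or contractible set, by the work of Arnold, Givental and Kostov (see \cite{Arnold,Kostov}). That theory uses the ordering of the line, and so does not apply when $d\geq2$.

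\subsubsection{Notation}
We write $B(x,r)$ for the open ball in $M$.

\begin{definition}[Dense configurations]
A tuple $\x\in M^N$ is \emph{$(r,m)$-dense} if every open ball of radius $r$ contains at least $m$ of its points, counted with multiplicity. This is an open condition. The \emph{mesh norm} of $\x$ is $\max_{y}\min_i\dist(y,x_i)$.
\end{definition}

By a theorem of Yudin \cite{Yudin}, every spherical $t$-design has mesh norm less than $A_d/t$, where $A_d$ depends only on $d$.

\subsubsection{Main topological result}

\begin{theorem}\label{thm:main}
There exist $h,C>0$ and an integer $m_0$, depending only on $M$, with the following property. Let $V$ have bandwidth at most $t$, let $k\ge0$, and let $N\ge C(k+1)t^d$. Let $K$ be a finite simplicial complex of dimension at most $k$ and $L$ a subcomplex. Let $f:K\to M^N$ be a continuous map such that $f(L)$ consists of $(h/t,m_0(k+1))$-dense designs.

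Then $f$ is homotopic, relative to $L$, to a map whose values are $(4h/t,k+3)$-dense designs.
\end{theorem}

Our interest is in the case $L\neq\emptyset$, which gives uniqueness up to isotopy.

\begin{corollary}\label{cor:main}
There exist $c>0$ and an integer $q$, depending only on $M$, such that the following hold for every $V$ of bandwidth at most $t$.
\begin{enumerate}[(a)]
\item Any two $N$-point designs of mesh norm at most $c/t$ are isotopic. If both have distinct points, the isotopy can be chosen to keep the points distinct.
\item There is a design $\z$ with $|\z|\le t^d/c$ points such that $(\x,\z)$ and $(\y,\z)$ are isotopic, for all $N$ and all $\x,\y\in\Des_N(V)$.
\item For every $N$, with the direct limits formed by appending $\z$, the inclusion
\[
\varinjlim_j\Des_{N+j|\z|}(V)\longrightarrow\varinjlim_jM^{N+j|\z|}
\]
is a weak homotopy equivalence.
\item If $M=S^d$ and $V=\mathcal P_t$, the $q$-fold repetitions of any two $N$-point designs are isotopic.
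\end{enumerate}
\end{corollary}

\begin{remark}[Optimality, and what is not proved]
A spherical $t$-design has at least a constant times $t^d$ points \cite{DGS}, so $\z$ has the least possible order of size. The hypothesis in Part (a) differs only by a constant factor from Yudin's bound, which holds for all spherical designs. Sloan and Womersley \cite{SW} use a hypothesis of the same kind for another purpose. For general $t$ we do \emph{not} prove that the whole of $\Des_N(\mathcal P_t)$ is connected for large $N$. That question remains open.
\end{remark}

\subsubsection{New ideas}
Moving all the points of a design together destroys the design equations. We move them at different times, so that only $O(k)$ points are in transit at once. Choosing the timetable is a rounding problem, whose solution must depend continuously on a point of $K$. We solve it by combining the iterated rounding of Beck and Fiala \cite{BF} with the device of pushing a map off a cell, as in Federer and Fleming \cite{FF}. The remaining error is removed using a sampling inequality for the gradient, an idea taken from \cite{BRV}.

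\subsection{Results without a density hypothesis}

\subsubsection{Projective $2$-designs}
Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, let $n\ge2$, and represent points of $\mathbb P(\mathbb K^n)$ by unit vectors. A \emph{projective $2$-design}, or unit norm $(2,2)$-design, is a design for the span of the functions $|\langle w,\cdot\rangle|^4$. Equivalently, it is a zero of the non-negative potential
\[
\Phi(\x)=\sum_{i,j=1}^N|\langle x_i,x_j\rangle|^4-N^2\int|\langle w,x\rangle|^4\,d\sigma(x).
\]
For the exponent $2$ in place of $4$, Benedetto and Fickus \cite{BeF} proved that all local minima are global. Elzenaar and Waldron \cite[\S2]{EW} note that the corresponding statement for higher exponents is not known. We prove it for the exponent $4$ and large $N$.

\begin{theorem}\label{thm:proj}
At every critical point of $\Phi$ on $\mathbb P(\mathbb K^n)^N$ that is not a design, the Hessian has at least $N/(90n^4)-n^4$ negative eigenvalues.

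Consequently, if $N>90n^4(n^4+k)$, the inclusion of the space of projective $2$-designs in $\mathbb P(\mathbb K^n)^N$ is $k$-connected. In particular, for $N>90n^4(n^4+1)$ this space is path connected, and every local minimum of $\Phi$ is a design.
\end{theorem}

\subsubsection{Role played by the Delsarte--Goethals--Seidel bound}
Recall from \cite{DGS} that a spherical $t$-design has at least $\nu(d,t)$ points, where
\[
\nu(d,2e)=\binom{d+e}{d}+\binom{d+e-1}{d},\qquad \nu(d,2e+1)=2\binom{d+e}{d}.
\]
This number also has an exact topological meaning.

\begin{theorem}\label{thm:range}
Fix $d,t\ge2$. Let $j(N)$ be the least $j$ for which
$\mathrm H_j(\Des_N(\mathcal P_t),\mathbb Q)\to \mathrm H_j((S^d)^N,\mathbb Q)$
is not surjective. Then $j(N)\le d(\lfloor N/\nu(d,t)\rfloor+1)$, and
\[
\lim_{N\to\infty}\frac{j(N)}N=\frac d{\nu(d,t)}.
\]
\end{theorem}

\subsubsection{Improvements over prior work}
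The results of \cite{CMS,CNS,BeF} concern tight frames. Corollary~\ref{cor:main} covers every strength, and Theorem~\ref{thm:proj} gives the full connectedness statement for the next projective strength when $N$ is large. The theorems of \cite{BRV,GG} produce designs but do not compare two given ones. On homogeneous spaces they correspond to the case of Theorem~\ref{thm:main} where $K$ is a point. Kamio's theorem gives some motion of a large design, but no control over where the motion ends.

In Section~\ref{sec:round} we prove the rounding theorem, and in Section~\ref{sec:outline} we explain how it is used. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proofs1}, and Theorems~\ref{thm:proj} and \ref{thm:range} in Section~\ref{sec:proofs2}. The standard facts (A1)--(A5) that we use are stated in the Appendix.

\section{Continuous rounding}\label{sec:round}

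Call a number \emph{fractional} if it lies in $(0,1)$.

\begin{proposition}\label{prop:round}
Let $K$ be a finite simplicial complex of dimension at most $k$, and $R$ a countable set. Let $A_1,\dots,A_N:K\to\ell^1(R)$ be continuous maps with $\|A_i(p)\|_1\le1$, and let $s:K\to[0,1]^N$ be continuous. Then there is a continuous map $a:K\to[0,1]^N$ such that for all $p\in K$:
\begin{enumerate}[(a)]
\item $a_i(p)=s_i(p)$ whenever $s_i(p)\in\{0,1\}$;
\item at most $2k$ coordinates of $a(p)$ are fractional;
\item $\big\|\sum_i(a_i(p)-s_i(p))A_i(p)\big\|_\infty\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ with $(N+k+2)(N+1)\varepsilon\le1$. Subdivide $K$ so that each $A_i$ varies by at most $\varepsilon$ on each simplex, and pick a point $p_\tau$ in each simplex $\tau$.

The cells of $K\times[0,1]^N$ are the products $Q=\tau\times E$, with $E$ a face of the cube. Let $I(Q)$ be the set of coordinates that vary on $E$. Call $r\in R$ \emph{heavy} for $Q$ if
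\[
\sum_{i\in I(Q)}|A_{i,r}(p_\tau)|>2 .
\]
Summing over $r$, we see that at most $|I(Q)|/2$ indices are heavy.

Start with $g(p)=(p,s(p))$. We remove the interiors of the cells with $|I(Q)|>2k$ from the image of $g$, in order of decreasing dimension. When the turn of $Q$ comes, all cells having $Q$ as a proper face have been removed. So the interior of $Q$ is open in what remains. Cut this interior into relatively open convex pieces by the hyperplanes
\[
\sum_ia_iA_{i,r}(p_\tau)\in\varepsilon\mathbb Z,\qquad r\text{ heavy for }Q .
\]
The codimension of a piece is at most the number of heavy indices. Hence its dimension is at least $|I(Q)|/2>k$.

Remove these pieces in order of decreasing dimension. A piece $e$ is open in the remaining space when its turn comes. Since $\dim e>\dim K$, we can modify $g$ inside $e$ so that it misses a point of $e$, as in the proof of the cellular approximation theorem \cite[\S4.1]{Hatcher}. We then compose with the radial projection from that point onto the boundary of $e$.

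After all pieces are removed, $g$ is still continuous. It has changed only at points that were mapped into the interior of $Q$. These are now mapped to $\partial Q$, within the closure of their original piece. In particular, each heavy linear form has changed by at most $\varepsilon$.

Let $a$ be the second component of the final map. Part (b) holds by construction. Part (a) holds because a point only moves to faces of the cell that carries it.

For Part (c), fix $p$ and $r$. The point $g(p)$ is pushed out of a chain of cells $Q_1\supsetneq Q_2\supsetneq\cdots$, of length at most $N+k+1$. The simplices of these cells are faces of a simplex containing $p$. If $r$ is heavy for $Q_j$, the $j$-th move changes $\sum_ia_iA_{i,r}(p)$ by at most $\varepsilon+N\varepsilon$. Let $Q_j$ be the first cell, if any, for which $r$ is not heavy. From then on only the coordinates in $I(Q_j)$ change. So the $j$-th and all later moves together change the sum by at most $2+N\varepsilon$. The total change is at most $2+(N+k+2)(N+1)\varepsilon\le3$.
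\end{proof}

\section{Outline of our method and an example}\label{sec:outline}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Let $V_0\subset V$ be the subspace of functions with mean zero. We write $\|\cdot\|_1$ for the norm of $L^1(\sigma)$, and give $V_0$ the norm
\[
\|P\|_*=\sum_a\|D_aP\|_1 .
\]
The dual norm on $V_0^*$ is written $\|\cdot\|$. The designs are the zeros of the map
\[
F:M^N\to V_0^*,\qquad F(\x)(P)=\sum_iP(x_i).
\]
We will see that misplacing one point changes $F$ by $O(t^{d-1})$. On the other hand, an $(h/t,m)$-dense configuration can absorb an error of order $mh^{1-d}t^{d-1}$ by moving its points less than $h/t$.

By cellular approximation, $f$ is homotopic to a map that differs from one well distributed configuration in at most $k$ coordinates. We run this homotopy for a time $s(p)$ that vanishes on $L$ and equals $1$ away from $L$. Proposition~\ref{prop:round} replaces $s$ by an individual time for each point. The resulting configurations are dense and have error $O((k+1)t^{d-1})$, which they can absorb.

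\subsection{Example}
Take $K=[0,1]$, let $R$ have one element, and let $A_i=1$ and $s(p)=(p,\dots,p)$. A solution is $a_i(p)=\min(1,\max(0,Np-i+1))$, which moves the coordinates from $0$ to $1$ one after another. For designs, the order must balance all regions of $M$ at all scales. In Example~\ref{eg:key}, the result is that all labellings of the icosahedron become isotopic once a suitable design is appended.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proofs1}

The constants $C_1,C_2,\dots$, and those implied by $\lesssim$, depend only on $M$. In particular they do not depend on $h$.

\subsection{Preliminary Results}
For a word $w=(a_1,\dots,a_j)$, write $|w|=j$, $D_w=D_{a_1}\cdots D_{a_j}$ and $u^w=u_{a_1}\cdots u_{a_j}$. By (A1), any two points are related by $x=\exp(\sum u_aD_a)\xi$ with $|u|=\dist(x,\xi)$. Since $V$ is finite dimensional and invariant,
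\begin{equation}\label{eq:taylor}
P(x)=\sum_w\frac{u^w}{|w|!}D_wP(\xi),\qquad P\in V .
\end{equation}
There are $b^j$ words of length $j$, and $\|D_wP\|_1\le t^{|w|}\|P\|_1$ by (A2). Hence
\begin{equation}\label{eq:osc}
\int\sup_{x\in B(\xi,\eta/t)}|P(x)-P(\xi)|\,d\sigma(\xi)\le(e^{b\eta}-1)\|P\|_1,\qquad P\in V,\ \eta>0.
\end{equation}

The first lemma puts the design equations in the form required by Proposition~\ref{prop:round}.

\begin{lemma}\label{lem:factor}
There exist a countable set $R$, a continuous map $v:M\to\ell^1(R)$, and linear forms $(\lambda_r)_{r\in R}$ on $V_0$, such that for all $x\in M$ and $P\in V_0$,
\[
P(x)=\sum_rv_r(x)\lambda_r(P),\qquad\|v(x)\|_{\ell^1}\le C_1,\qquad\sum_r|\lambda_r(P)|\le C_1t^{d-1}\|P\|_* .
\]
In particular, $\sup|P|\le C_1^2t^{d-1}\|P\|_*$.
\end{lemma}

\begin{proof}
Fix $\rho\in(0,1]$ smaller than the injectivity radius of $M$. Put $r_l=2^l\rho/t$, and let $l_1$ be the first index with $r_{l_1}>\mathrm{diam}\,M$. For $0\le l\le l_1$, choose a maximal $r_l$-separated set $\Xi_l$, and a partition of unity $(\varphi_{l,\xi})$ subordinate to the balls $B(\xi,r_l)$, $\xi\in\Xi_l$. These balls have bounded overlap. Let $\mu_{l,\xi}(P)$ be the mean of $P$ on $B(\xi,r_l)$, and put
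\[
I_lP=\sum_\xi\mu_{l,\xi}(P)\varphi_{l,\xi}.
\]
Since $I_{l_1}P=0$, we have $P=(P-I_0P)+\sum_{l<l_1}(I_lP-I_{l+1}P)$. We treat the two kinds of terms separately.

\emph{Coarse scales.} We have
\[
I_lP-I_{l+1}P=\sum_{\xi,\xi'}\big(2^{-l/2}\varphi_{l,\xi}\varphi_{l+1,\xi'}\big)\cdot2^{l/2}\big(\mu_{l,\xi}(P)-\mu_{l+1,\xi'}(P)\big),
\]
where the sum is over pairs whose balls meet. Take the first factor as a coordinate of $v$, and the second as the corresponding linear form. These coordinates have total size at most $\sum_l2^{-l/2}$. By bounded overlap and (A3),
\[
\sum_{\xi,\xi'}|\mu_{l,\xi}(P)-\mu_{l+1,\xi'}(P)|\lesssim r_l^{-2d}\iint_{\dist(x,y)<6r_l}|P(x)-P(y)|\lesssim r_l^{1-d}\|P\|_* .
\]
Finally, $\sum_l2^{l/2}r_l^{1-d}\lesssim t^{d-1}$, because $d\ge2$.

\emph{The finest scale.} For $\xi\in\Xi_0$ and $x\in B(\xi,r_0)$, the vector $u=u_\xi(x)$ in \eqref{eq:taylor} can be chosen continuously in $x$, and $|tu_a|\le1$. Thus $P(x)-I_0P(x)$ equals
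\[
\sum_{\xi\in\Xi_0}\varphi_{0,\xi}(x)\big(P(\xi)-\mu_{0,\xi}(P)\big)+\sum_{\xi\in\Xi_0}\sum_{|w|\ge1}\frac{\varphi_{0,\xi}(x)(tu)^w}{\sqrt{|w|!}}\cdot\frac{D_wP(\xi)}{t^{|w|}\sqrt{|w|!}} .
\]
Again take the first factors as coordinates of $v$, and the second factors as linear forms. The coordinates have total size at most $\sum_jb^j/\sqrt{j!}$, with uniformly small tails. So $v$ is continuous.

Averaging over the disjoint balls $B(\xi,r_0/2)$ and using \eqref{eq:osc}, we get $\sum_{\xi\in\Xi_0}|Q(\xi)|\lesssim t^d\|Q\|_1$ for $Q\in V$. Therefore, by (A2),
\[
\sum_{\xi\in\Xi_0}\sum_{|w|\ge1}\frac{|D_wP(\xi)|}{t^{|w|}\sqrt{|w|!}}\lesssim t^{d-1}\|P\|_*\sum_{j\ge1}\frac{b^{j-1}}{\sqrt{j!}} .
\]
By \eqref{eq:taylor}, the left side also bounds $\sum_\xi|P(\xi)-\mu_{0,\xi}(P)|$.
\end{proof}

\begin{lemma}\label{lem:correct}
Suppose that $h>0$, $e^{4bh}\le3/2$ and $m\ge1$. For a suitable constant $C_2$, put $\kappa=m(t/h)^d/C_2$.
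\begin{enumerate}[(a)]
\item If $\z$ is $(4h/t,m)$-dense, every $e\in V_0^*$ equals $dF_\z(\zeta)$ for some tangent vector $\zeta$ with $\max_i|\zeta_i|\le\|e\|/\kappa$.
\item Suppose that $2E/\kappa<h/t$, and let $\mathcal U$ be the set of $(3h/t,m)$-dense $\z$ with $\|F(\z)\|\le E$. Then the inclusion $\mathcal U\to M^N$ is homotopic, relative to $\mathcal U\cap\Des_N(V)$, to a map into the set of $(4h/t,m)$-dense designs.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in V$ and $y\in M$, density gives
\[
\sum_{z_i\in B(y,4h/t)}|Q(z_i)|\ge m\Big(|Q(y)|-\sup_{x\in B(y,4h/t)}|Q(x)-Q(y)|\Big).
\]
Integrating over $y$ and using \eqref{eq:osc}, we obtain $(h/t)^d\sum_i|Q(z_i)|\gtrsim m\|Q\|_1$. Take $Q=D_aP$ and sum over $a$. By (A1) this yields
\[
\sum_i|\nabla P(z_i)|\ge\kappa\|P\|_* .
\]
The left side is the support function of the convex set $dF_\z(\{\max_i|\zeta_i|\le1\})$. Part (a) follows.

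Let $\Omega$ be the open set of $(4h/t,m)$-dense configurations that are not designs. By Part (a), near each point of $\Omega$ there is a smooth vector field $W$ with
\[
dF(W)=-F,\qquad\max_i|W_i|<2\|F\|/\kappa .
\]
Both conditions are convex, so a partition of unity gives such a field on all of $\Omega$. Along its flow we have $F(\z(\theta))=e^{-\theta}F(\z(0))$. Hence, if $\z(0)\in\mathcal U$, each point travels a distance at most $2\|F(\z(0))\|/\kappa<h/t$. The flow therefore stays in $\Omega$, exists for all $\theta\ge0$, and converges uniformly to a $(4h/t,m)$-dense design. Extend it by keeping designs fixed. The bound on the distance travelled shows that the extension is continuous.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be smaller than the injectivity radius, with $e^{4bh}\le3/2$. We fix it in Step 4. Let $\Theta$ be a maximal $(h/t)$-separated set. For $\xi\in\Theta$, choose a continuous function $\psi_\xi:M\to[0,1]$ equal to $1$ on $B(\xi,h/t)$ and to $0$ outside $B(\xi,2h/t)$. Put $\Psi_\xi(\x)=\sum_i\psi_\xi(x_i)$.

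Adjoin the $\psi_\xi$ as further coordinates to the map $v$ of Lemma~\ref{lem:factor}. By bounded overlap, the enlarged map $\tilde v$ satisfies $\|\tilde v(x)\|_{\ell^1}\le B$, for an integer $B$ depending only on $M$. Set $m_0=12B+3$ and $m=m_0(k+1)$.

\emph{Step 1: a base configuration.} By Carath\'eodory's theorem, there are finitely many points $p_j$ and weights $\alpha_j\ge0$ such that
\[
\sum_j\alpha_j\varphi(p_j)=N\int\varphi\,d\sigma
\]
for all $\varphi\in V$ and for all $\varphi=\psi_\xi$. Repeating points, we may assume that $\alpha_j\le1$. Apply Proposition~\ref{prop:round} with $k=0$ to the weights $\alpha_j$ and the vectors $(\tilde v(p_j),1)/(B+1)$. This selects some of the $p_j$, and their number is within $3(B+1)$ of $N$. Adding or deleting at most $3(B+1)$ points, we obtain $\y^0\in M^N$ with
\[
\Big\|\sum_i\tilde v(y^0_i)-\sum_j\alpha_j\tilde v(p_j)\Big\|_\infty\le3(B+1)^2 .
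\]
By Lemma~\ref{lem:factor}, $\|F(\y^0)\|\lesssim t^{d-1}$. Also, $\Psi_\xi(\y^0)\ge N\sigma(B(\xi,h/t))-3(B+1)^2$. This is at least $m+k$, provided that $C$ is large in terms of $M$ and $h$.

\emph{Step 2: an ambient homotopy.} Triangulate $M$, and apply cellular approximation to $f$ for the product cell structure on $M^N$. At each point of $K$, at most $k$ coordinates of the new map are not vertices. Since $M$ is connected, for each $i$ there is a self-map of $M$, homotopic to the identity, sending all vertices to $y_i^0$. Compose with these maps coordinatewise.

We obtain a homotopy $H:K\times[0,1]\to M^N$ from $\x(p)=f(p)$ to a map $\y(p)$ that differs from $\y^0$ in at most $k$ coordinates. Thus, for all $p$ and $\xi$,
\begin{equation}\label{eq:y}
\|F(\y(p))\|\lesssim(k+1)t^{d-1},\qquad\Psi_\xi(\y(p))\ge m .
\end{equation}
Let $U\subset K$ be the open set on which $\x(p)$ is $(h/t,m)$-dense and $\|F(\x(p))\|<t^{d-1}$. It contains $L$, and $\Psi_\xi(\x(p))\geq m$ on $U$. Choose a continuous function $s:K\to[0,1]$ equal to $0$ on $L$ and to $1$ outside $U$.

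\emph{Step 3: rounding.} Apply Proposition~\ref{prop:round} to the map $(s,\dots,s)$ and the vectors
\[
A_i(p)=\frac1{2B}\big(\tilde v(x_i(p)),\tilde v(y_i(p))\big).
\]
With the resulting map $a$, define $z_i(p)=H_i(p,a_i(p))$. Since $a=0$ on $L$, the maps $H_i(p,\theta a_i(p))$, $0\le\theta\le1$, form a homotopy from $f$ to $\z$ relative to $L$.

Fix $p$. Unless $a_i$ is fractional, any function $\varphi$ satisfies
\[
\varphi(z_i)=(1-a_i)\varphi(x_i)+a_i\varphi(y_i),
\]
and there are at most $2k$ fractional indices. Replacing every $a_i$ by $s$ changes each coordinate of $\sum_i\big((1-a_i)\tilde v(x_i)+a_i\tilde v(y_i)\big)$ by at most $12B$. So for $P\in V_0$,
\[
\big|F(\z)(P)-(1-s)F(\x)(P)-sF(\y)(P)\big|\le12B\sum_r|\lambda_r(P)|+4k\sup|P| .
\]
Recall that $s=1$ outside $U$. Lemma~\ref{lem:factor} and \eqref{eq:y} now give
\[
\|F(\z)\|\le E:=C_3(k+1)t^{d-1}.
\]
In the same way,
\[
\Psi_\xi(\z)\ge(1-s)\Psi_\xi(\x)+s\Psi_\xi(\y)-12B-2k\ge m-12B-2k\ge k+3 .
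\]
Every ball of radius $3h/t$ contains one of the balls $B(\xi,2h/t)$. Hence $\z(p)$ is $(3h/t,k+3)$-dense.

\emph{Step 4: correction.} We use Lemma~\ref{lem:correct} with multiplicity $k+3$. Then $2E/\kappa\le2C_2C_3h^d/t$. The constants $C_2,C_3$ do not depend on $h$, and $d\ge2$. So we can fix $h$ with $2C_2C_3h^{d-1}<1$, and then fix $C$ as required in Step 1. Part (b) of the lemma deforms $\z$, relative to $L$, into the set of $(4h/t,k+3)$-dense designs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We use the following case of Theorem~\ref{thm:main}, obtained from any path $f:[0,1]\to M^N$ with the given ends:
\begin{quote}
$(*)$ if $N\ge2Ct^d$, any two $(h/t,2m_0)$-dense designs are joined by a path of $(4h/t,4)$-dense designs.
\end{quote}

(a) If $c$ is small, a ball of radius $h/t$ contains $2m_0$ disjoint balls of radius $2c/t$. So a configuration of mesh norm at most $c/t$ is $(h/t,2m_0)$-dense. Comparing volumes, it also has at least $2Ct^d$ points. Thus $(*)$ applies.

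A $(4h/t,4)$-dense configuration remains $(4h/t,1)$-dense after two points are deleted. By Lemma~\ref{lem:correct}(a), the $(4h/t,4)$-dense designs therefore form a manifold, on which each projection $\z\mapsto(z_i,z_j)$ is a submersion. The sets $\{z_i=z_j\}$ are then submanifolds of codimension $d\ge2$, and the path can be perturbed to avoid them.

(b) The space $V$ also has bandwidth at most $4t$. Apply Theorem~\ref{thm:main} with $4t$ in place of $t$, with $k=2m_0$, with $K$ a point and with $L$ empty. This gives an $(h/t,2m_0)$-dense design $\z$ with $\lceil C(2m_0+1)(4t)^d\rceil$ points, which is at most $t^d/c$ for small $c$. Both $(\x,\z)$ and $(\y,\z)$ satisfy the hypotheses of $(*)$.

(c) A map from a $k$-dimensional ball to the second limit, sending the boundary to the first, factors through a finite stage. After $k+1$ more copies of $\z$ are appended, Theorem~\ref{thm:main} deforms it into the space of designs, relative to the boundary. This is the compression criterion for a weak equivalence.

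(d) Let $\x$ be a spherical $t$-design. By Yudin's bound and (A1), every point of $S^d$ has the form $\exp(\sum u_aD_a/t)x_i$ with $|u|\le A_d$. Choose a finite $(h/2)$-net of the ball $\{|u|\le A_d\}$. Let $g_1,\dots,g_q$ list the rotations $\exp(\sum u_aD_a/t)$ for $u$ in this net, each at least $2m_0$ times. Then $(g_1\x,\dots,g_q\x)$ is $(h/t,2m_0)$-dense. Moving each $g_j$ to the identity is an isotopy to the $q$-fold repetition of $\x$. Since $N\gtrsim t^d$, we may take $q$, depending only on $d$, so large that $qN\ge2Ct^d$. Now apply $(*)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:proj} and \ref{thm:range}}\label{sec:proofs2}

\subsection{Projective $2$-designs}
Let $\mathcal H$ be the real space of Hermitian $n\times n$ matrices over $\mathbb K$, with $\langle A,B\rangle=\tr AB$. We identify $\mathcal H\otimes\mathcal H$ with the operators on $\mathcal H$. In this subsection $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_1$ is the trace norm. For a unit vector $x$, write $X=xx^*$.

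Put $\beta=2$ if $\mathbb K=\mathbb R$ and $\beta=1$ if $\mathbb K=\mathbb C$, and put $\alpha=1/(n(n+\beta))$. Then
\[
\int X\otimes X\,d\sigma=\alpha J,\qquad\text{where }J(A)=(\tr A)I+\beta A .
\]
Note that $\alpha\beta\ge1/(n(n+1))\geq 2/(3n^2)$. Given $\x$, define
\[
T=\sum_iX_i\otimes X_i-N\alpha J,\qquad P(x)=\langle TX,X\rangle .
\]
Then $\Phi(\x)=\|T\|^2$ and $\langle T,J\rangle=0$.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $\x$ be a critical point with $T\ne0$. Then each $x_i$ is a critical point of $P$, and the Hessian of $\Phi$ is
\begin{equation}\label{eq:hess}
\zeta\longmapsto2\|dT(\zeta)\|^2+2\sum_i\nabla^2P(x_i)(\zeta_i,\zeta_i).
\end{equation}
Put
\[
c_i=P(x_i),\qquad L_i=(1+\beta)TX_i-c_i(I+\beta X_i).
\]

\emph{Step 1: the meaning of $L_i$.} Let $u\perp x$ be unit vectors, and put $\gamma=\langle w,x\rangle$ and $\delta=\langle w,u\rangle$. The first two derivatives of $|\langle w,x\cos\theta+u\sin\theta\rangle|^4$ at $\theta=0$ are
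\[
4|\gamma|^2\mathrm{Re}(\bar\gamma\delta)\qquad\text{and}\qquad8(\mathrm{Re}\,\bar\gamma\delta)^2+4|\gamma|^2|\delta|^2-4|\gamma|^4 .
\]
The tensor $T$ is a signed integral of the tensors $ww^*\otimes ww^*$. Since $x_i$ is critical for $P$, the first formula gives $L_ix_i=0$. The second shows that for a unit vector $u\perp x_i$, the number $4u^*L_iu$ is the second derivative of $P$ in the direction $u$. If $\mathbb K=\mathbb C$, this derivative is to be averaged over the directions $u$ and $\sqrt{-1}\,u$.

Let $r$ be the number of $L_i$ that are not positive semidefinite. The kernel of $dT$ has codimension at most $n^4$. So \eqref{eq:hess} has at least $r-n^4$ negative eigenvalues, and it suffices to prove that $r\ge N/(90n^4)$.

\emph{Step 2: a trace inequality.} By Step 1, $\tr L_i$ is $\Delta P(x_i)/4$ in the real case, and $\Delta P(x_i)/8$ in the complex case. The least positive eigenvalue of $-\Delta$ is $2n$, respectively $4n$. The kernel $|\langle x,y\rangle|^4$ is invariant and positive semidefinite, so it acts on each eigenspace of $\Delta$ by a non-negative scalar. Expanding the measure $\sum_i\delta_{x_i}-N\sigma$ in these eigenspaces, we get
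\[
\sum_i\tr L_i\le-\frac n2\|T\|^2 .
\]
Moreover, $\|L_i\|_1\le(3\sqrt n+n+2)\|T\|\le5n\|T\|$. For a positive semidefinite matrix the trace norm equals the trace. Hence the trace norms of the positive semidefinite $L_i$ add up to at most $5nr\|T\|-\frac n2\|T\|^2$. It follows that
\begin{equation}\label{eq:lambda}
r\ge\frac{\|T\|}{10},\qquad\Lambda:=\sum_i\|L_i\|_1\le10nr\|T\| .
\end{equation}
If $\|T\|\ge N\alpha\beta/2$, the first inequality gives $r\ge N/(30n^2)$, and we are done. So assume that $\|T\|<N\alpha\beta/2$. Then
\begin{equation}\label{eq:frame}
\sum_iX_i\otimes X_i=N\alpha J+T\succeq\frac{N\alpha\beta}2\,\mathrm{Id}.
\end{equation}

\emph{Step 3: the values $c_i$ are nearly equal.} Since $T$ is symmetric,
\[
\langle L_i,X_j\rangle-\langle L_j,X_i\rangle=(c_j-c_i)\big(1+\beta|\langle x_i,x_j\rangle|^2\big).
\]
Thus $|c_i-c_j|\le\|L_i\|_1+\|L_j\|_1$. If $\bar c$ is the mean of the $c_i$, we obtain $\sum_i|c_i-\bar c|\le2\Lambda$.

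Put $T'=(1+\beta)T-\bar cJ$. Then $T'X_i=L_i+(c_i-\bar c)(I+\beta X_i)$, and $\|I+\beta X_i\|^2\le n+8\le5n$. Hence
\[
\sum_i\|T'X_i\|\le(1+2\sqrt{5n})\Lambda\le6\sqrt n\,\Lambda .
\]
On the other hand, $\|T'X_i\|\le\|T'\|$, while \eqref{eq:frame} gives $\sum_i\|T'X_i\|^2\ge\frac12N\alpha\beta\|T'\|^2$. Also $\|T'\|\ge2\|T\|$, because $\langle T,J\rangle=0$. Therefore $\sum_i\|T'X_i\|\ge N\alpha\beta\|T\|$. Together with \eqref{eq:lambda} this gives
\[
r\ge\frac{N\alpha\beta}{60n^{3/2}}\ge\frac N{90n^4}.
\]
This proves the first statement. The others follow from it and (A4).
\end{proof}

\subsection{The range of surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Write $\nu=\nu(d,t)$ and $V=\mathcal P_t$. Applying the design equations to the polynomial in (A5), we see that at most $N/\nu$ points of a design can coincide. Let $r=\lfloor N/\nu\rfloor+1$. The projection $\Des_N(V)\to(S^d)^r$ onto the first $r$ coordinates then misses a point. So the top cohomology class of $(S^d)^r$ pulls back to zero on $\Des_N(V)$, although its pull-back to $(S^d)^N$ is non-zero. Hence $j(N)\le dr$.

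For the lower bound, fix $\varepsilon\in(0,1)$ and put $r=\lfloor(1-\varepsilon)N/\nu\rfloor$. Let $\ev_x\in V_0^*$ be evaluation at $x$, and let $\Gamma$ be the convex hull of these functionals. It has $0$ in its interior, and $-\ev_x\in(\nu-1)\Gamma$ by (A5).

Choose points $p_1,\dots,p_R$ such that the convex hull $\Pi$ of the $\ev_{p_j}$ contains $(1-\varepsilon/2)\Gamma$. Triangulating $\Pi$ gives continuous convex coefficients $\alpha_j$ with $e=\sum_j\alpha_j(e)\ev_{p_j}$ for $e\in\Pi$. Choose a path $\gamma:[1,R]\to S^d$ with $\gamma(j)=p_j$. We place points along it, as in Kane's work \cite{Kane}. For an integer $N'$, put $S_j=N'(\alpha_1+\dots+\alpha_j)$ and
\[
y_i(e)=\gamma\Big(1+\sum_{j<R}\min\big(1,\max(0,i-S_j(e))\big)\Big),\qquad1\le i\le N'.
\]
With $S_0=0$, we have $y_i=p_j$ whenever $S_{j-1}+1\le i\le S_j$. The number of such $i$ lies between $N'\alpha_j-2$ and $N'\alpha_j$. Hence $\|F(\y(e))-N'e\|\le E$, with $E$ independent of $N'$.

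By Theorem~\ref{thm:main} and Lemma~\ref{lem:correct}(a), there is a design $\z$ at which $dF$ is surjective. So $F$ has a continuous right inverse $\omega$ on some ball about $0$. Fix an integer $q_1$ such that this ball contains the closed ball of radius $E/q_1$, and put $N'=N-r-q_1|\z|$.

For large $N$ we have $r(\nu-1)\le(1-\varepsilon)(N-r)\le(1-\varepsilon/2)N'$. So for every $\x\in(S^d)^r$, the functional $e=-F(\x)/N'$ lies in $\Pi$. Append to $\x$ the tuple $\y(e)$, followed by $q_1$ copies of $\omega\big((N'e-F(\y(e)))/q_1\big)$. The result is an $N$-point design that depends continuously on $\x$.

The appended points depend on $\x$ only through $e$, and $\Pi$ is convex. Hence the composite $(S^d)^r\to\Des_N(V)\to(S^d)^N$ is homotopic to the inclusion of the first $r$ factors. By symmetry the same holds for any $r$ of the factors. By the K\"unneth formula, these inclusions span the homology of $(S^d)^N$ in degrees at most $dr$. Thus $j(N)>dr$ for large $N$. Letting $\varepsilon\to0$ completes the proof.
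\end{proof}

\appendix
\section{Standard facts}

\begin{enumerate}[({A}1)]
\item We have $\sum_a(D_aP)^2=|\nabla P|^2$ and $\sum_aD_a^2=\Delta$. Every geodesic through $\xi$ has the form $\theta\mapsto\exp(\theta\sum u_aD_a)\xi$, where $u$ depends linearly on the initial velocity and $|u|$ is the speed. The map $u\mapsto\exp(\sum u_aD_a)\xi$ is $1$-Lipschitz. For $r\le2\,\mathrm{diam}\,M$, the measure of a ball of radius $r$ is comparable to $r^d$.

\item If $V$ has bandwidth at most $t$, then $\|D_aP\|_1\le t\|P\|_1$ for $P\in V$. Indeed, a finite exponential sum $g$ with frequencies in $[-t,t]$ satisfies $g'(0)=\sum_jc_jg(\theta_j)$, where $c_j,\theta_j$ depend only on $t$ and $\sum|c_j|=t$ \cite[Chapter 11]{Boas}. Apply this to $g(\theta)=P(\exp(\theta D_a)x)$ and integrate over $x$.

\item For smooth $P$ and $r>0$,
\[
\iint_{\dist(x,y)<r}|P(x)-P(y)|\,d\sigma\,d\sigma\lesssim r^{d+1}\|\nabla P\|_1 .
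\]
To see this, write $y=\exp_x(\zeta)$ with $|\zeta|\le\min(r,\mathrm{diam}\,M)$, where the Jacobian is bounded. Then integrate $|\nabla P|$ along the geodesic, and use the invariance of Liouville measure.

\item Let $\Phi\ge0$ be a polynomial function on a compact nonsingular real algebraic set $Y$. Suppose that at every critical point with $\Phi>0$ the Hessian has more than $k$ negative eigenvalues. Then the inclusion $\Phi^{-1}(0)\to Y$ is $k$-connected. Indeed, a small $\varepsilon>0$ is a regular value, and $\{\Phi\le\varepsilon\}$ deformation retracts onto $\Phi^{-1}(0)$ \cite{Durfee}. A $C^2$-small perturbation of $\Phi$ on $\{\Phi>\varepsilon\}$ is a Morse function there, with all indices greater than $k$. So $Y$ is obtained from $\{\Phi\le\varepsilon\}$, up to homotopy, by attaching cells of dimension greater than $k$.

\item For each $p\in S^d$ there is a non-negative $g\in\mathcal P_t$ with $g(p)=\nu(d,t)\int g\,d\sigma>0$ \cite{DGS}. There is also a probability measure that agrees with $\sigma$ on $\mathcal P_t$ and has an atom of mass $1/\nu(d,t)$ at $p$. It is the rotationally symmetric measure given by the Gauss--Radau rule for even $t$, and by the Gauss--Lobatto rule for odd $t$, in the variable $\langle p,x\rangle$ (see \cite{Lev}).
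\end{enumerate}

\end{document}
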